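\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\T}{{\sf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theor}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{propo}{Proposition}
\newcommand{\step}[1]{\par\medskip\noindent #1.\ }

\begin{document}

\begin{center}
{\Large\bf Recurrence at bifurcations without parameters,\vspace{2mm}\\
with an application to memristive circuits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A bifurcation without parameters is a loss of normal hyperbolicity along a
manifold of equilibria. Liebscher raised the question of whether such a
bifurcation can generically produce recurrent dynamics. We show that the answer
depends on the dimension $m$ of the manifold. For a generic vector field, every
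equilibrium at which the normal linearization has a kernel of dimension at most
one admits a strict Lyapunov function, and all orbits which stay near it
converge. This holds in every codimension, and it covers all generic
bifurcations when $m\le 3$. For all large $m$, on the other hand, there is an
open set of vector fields in which invariant sets of positive entropy accumulate
at a bifurcation point. Finally, we prove that circuits with any number of
memristors and a generic resistive coupling have no local recurrence, with no
passivity assumption. A graph-theoretic condition with the same consequence is
also given.
\end{abstract}

\section{Introduction}

The equilibria of a circuit with $m$ memristors typically fill an
$m$-dimensional manifold \cite{R12}. Such manifolds also arise from coupled
oscillators, balance laws and fluid flows \cite{FL02}. The nearby dynamics is
well understood as long as the manifold is normally hyperbolic \cite{Aul}. The
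points where this fails are the subject of the theory of \emph{bifurcation
without parameters}, initiated by Fiedler, Liebscher and Alexander \cite{FLA}.

This theory has mostly advanced one degeneracy at a time. Transcritical and Hopf
points on lines of equilibria are treated in \cite{FLA}, Takens--Bogdanov points
in \cite{FL01}, and hypersurfaces of equilibria in \cite{L11}; further cases can
be found in the monograph \cite{L15}. Riaza \cite{R18} extended the
transcritical theorem to differential-algebraic equations and characterized this
bifurcation in circuits with one memristor. In contrast to the classical Hopf
and Takens--Bogdanov bifurcations, these generic cases produce heteroclinic
orbits but no oscillations. Liebscher \cite[Section 4]{L11} pointed out that no
recurrent dynamics had been found near a bifurcation point without parameters,
and suggested that it should become possible in higher codimension. Periodic
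orbits are known to appear in the presence of first integrals or additional
symmetries \cite{CF,FL02}, or when a perturbation destroys the manifold
\cite{hyb}. For generic vector fields which retain the manifold, however, the
question seems to have remained open. We answer it here by means of three
results.

The first one explains why no recurrence has been observed. The relevant
quantity turns out to be the geometric multiplicity of zero as a normal
eigenvalue. If it is at most one, then generically there is a strict Lyapunov
function, and every non-stationary orbit which stays near the bifurcation point
is heteroclinic. No bound is needed on the codimension, on the number of
imaginary eigenvalues, on their resonances or on the size of the Jordan blocks.
For $m\le3$ this covers all generic bifurcations. The proof, which uses no normal
forms, is given in Section \ref{sec-no} (Theorem \ref{th-no}).

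The second and main result is that recurrence does occur, and cannot be removed
by perturbation, when $m$ is large. In Section \ref{sec-yes} (Theorem
\ref{th-yes}) we construct open sets of vector fields having chaotic invariant
sets in every neighborhood of a bifurcation point.

The third result concerns circuits. Kirchhoff's laws give them a special
structure, so neither of the previous theorems applies directly. We show in
Section \ref{sec-circ} (Theorem \ref{th-circ}) that this structure generically
excludes local recurrence for \emph{any} number of memristors, active or not.
Section \ref{sec-con} lists the questions which are left open.

\section{Generic absence of recurrence}\label{sec-no}

\subsection{A Lyapunov criterion}

For $n,m\ge1$, let $\X(n,m)$ be the space of smooth vector fields on
$\R^n\times\R^m$ which vanish on $E=\{0\}\times\R^m$. We give it the topology of
uniform convergence of all derivatives on compact sets, which makes it a Baire
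space. Every $F\in\X(n,m)$ can be written as
\begin{equation}\label{sys}
\dot x=A(y)x+Q(x,y)(x,x),\qquad \dot y=B(y)x+G(x,y)(x,x),
\end{equation}
where $Q(x,y)$ and $G(x,y)$ are bilinear. We identify $E$ with $\R^m$. The matrix
$A(p)$ is the normal linearization at $p\in E$, and we call $\dim\ker A(p)$ the
\emph{corank} of $p$.

A \emph{strict Lyapunov function} at $p$ is a smooth function $V$ with
$\dot V\ge|x|^2$ near $(0,p)$. We say that $p$ is \emph{tame} if it has such a
function and, in addition, every forward or backward semiorbit contained in a
small enough neighborhood of $(0,p)$ converges to a point of $E$. Near a tame
point, a complete orbit is either an equilibrium or joins two different
equilibria. There are no periodic or other non-stationary recurrent orbits, no
homoclinic orbits and no heteroclinic cycles.

A smooth function $u$ is an \emph{approximate first integral} if
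\[
\dot u=x^\T H_u(y)x+O(|x|^3)
\]
for some symmetric matrix $H_u(y)$. The next criterion is a theorem of
alternatives of the kind used in linear control theory \cite{BV}.

\begin{propo}\label{crit}
Let $u_1,\dots,u_m$ be approximate first integrals near $p\in E$. Assume that
$\Sigma=0$ is the only symmetric positive semidefinite solution of
\begin{equation}\label{lmi}
A(p)\Sigma+\Sigma A(p)^\T=0,\qquad \tr\big(H_{u_j}(p)\Sigma\big)=0\quad(1\le j\le m).
\end{equation}
Then $p$ has a strict Lyapunov function. If, moreover, the restriction of
$u=(u_1,\dots,u_m)$ to $E$ has totally disconnected level sets near $p$, then
$p$ is tame.
\end{propo}

\begin{proof}
The matrices $\sum_jc_jH_{u_j}(p)+A(p)^\T S+SA(p)$, with $c_j\in\R$ and $S$
symmetric, form a linear space. If it missed the open cone of positive definite
matrices, the separation theorem would give a positive semidefinite
$\Sigma\neq0$ orthogonal to it, and $\Sigma$ would solve (\ref{lmi}). So one of
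these matrices is positive definite, and a multiple of the corresponding function
$\sum_jc_ju_j+x^\T Sx$ is a strict Lyapunov function $V$.

Consider a semiorbit in a small compact neighborhood of $(0,p)$. Since $V$ is
bounded, $\int|x|^2dt<\infty$. As $\dot x$ is bounded, $x\to0$, and as
$\dot u=O(|x|^2)$, $u$ converges. The limit set is thus a connected subset of a
level set of $u|_E$, hence a point.
\end{proof}

\subsection{Equilibria of corank at most one}

\begin{theor}[Generic absence of recurrence]\label{th-no}
There is a residual set of vector fields in $\X(n,m)$ for which
\begin{enumerate}
\item every point of $E$ of corank at most one is tame;
\item if $m\le3$, every point of $E$ is tame.
\end{enumerate}
Moreover, for any $F\in\X(n,m)$, the field $F+\lambda$ has these properties for
almost every $\lambda$ in the space $\Lambda\subset\X(n,m)$ of polynomial fields
of degree at most $m+1$.
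\end{theor}

\begin{proof}
We construct $m$ approximate first integrals, and show that the hypotheses of
Proposition \ref{crit} fail only in codimension $m+1$.

\step{1} Among $(n+m)\times n$ matrices, those of rank less than $n$ have
codimension $m+1$. Among $n\times n$ matrices, those of corank at least two have
codimension four (or do not exist). By parametric transversality, for almost
every $\lambda$ the field $F+\lambda$ satisfies
\begin{equation}\label{rank}
\ker A(p)\cap\ker B(p)=\{0\}
\end{equation}
at all $p\in E$ and, if $m\le3$, has no points of corank greater than one. Both
conditions are open in $F$ over compact parts of $E$, so they also hold on a
residual set. It remains to prove item 1.

\step{2} Fix a pair $(F_*,p_*)$ of corank at most one which satisfies
(\ref{rank}), and let $(F,y)$ range over a small neighborhood of it. A function
$v(y)+w(y)x$ is an approximate first integral if and only if
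\begin{equation}\label{afi}
Dv\,B+wA=0.
\end{equation}
If the corank of $p_*$ is zero we take $u=y-BA^{-1}x$.

If it is one, choose a constant column $c$ and a constant row $r$ such that
$\left(\begin{smallmatrix}A&c\\ r&0\end{smallmatrix}\right)$ is invertible in the
neighborhood. The equations $Ae=ac$, $re=1$ then define a vector $e(y)$ and a
scalar $a(y)$. At $(F_*,p_*)$ we have $a=0$, so the vector field $b=Be$ on $E$
does not vanish, by (\ref{rank}). Using a fixed transversal hyperplane, introduce
flow-box coordinates $(v_1,\dots,v_{m-1},\tau)$ with $b=\partial/\partial\tau$,
and put $v_m=\int_0^\tau a\,d\tau$. Then $bv_j=a\,\delta_{jm}$. Define
$w_j(y)$ and $\kappa_j(y)$ by
\[
w_jA+\kappa_jr=-Dv_j\,B,\qquad w_jc=-\delta_{jm}.
\]
Multiplying the first equation by $e$ gives $\kappa_j=0$. Hence $u_j=v_j+w_jx$
satisfies (\ref{afi}). The differentials of $u_1,\dots,u_m$ are independent along
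$E$, because $Dv_1,\dots,Dv_{m-1}$ are independent and $w_jc=-\delta_{jm}$.

In both cases $u$ depends on $F$ only through $A$ and $B$. It varies continuously
with $F$, and smoothly in finite-dimensional families.

\step{3} Call $(F,p)$ \emph{regular} if it lies in one of these neighborhoods,
(\ref{lmi}) has no positive semidefinite solution of trace one and, in the case
of the second construction, the equations
\begin{equation}\label{flat}
a(p)=(ba)(p)=\dots=(b^ma)(p)=0
\end{equation}
do not all hold. Regularity is an open condition. At a regular pair the level
sets of $u|_E$ are finite near $p$: this is trivial for the first construction,
and follows from Rolle's theorem for the second. So $p$ is tame.

\step{4} Now consider the family $F+\lambda$ within one of the neighborhoods. The
positive semidefinite matrices of a given rank $s\ge1$ form an orbit under
congruence. This orbit is a manifold, of dimension $d_s$ say, whose tangent space
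at $\Sigma$ is the image of $C\mapsto C\Sigma+\Sigma C^\T$. Regard (\ref{lmi}) as
a system in $(\lambda,p,\Sigma)$, with $\Sigma$ of rank $s$ and trace one. There
are $\dim\Lambda+m+d_s-1$ unknowns.

Adding $(Cx,0)$ to $\lambda$ adds $C$ to $A$, so the first equation has rank at
least $d_s$. Adding $|x|^2\nu$, with $\nu\in\R^{n+m}$, changes neither $A$ nor
$u$, and adds $Du_j(0,p)\nu$ to $\tr(H_{u_j}(p)\Sigma)$. By the independence of
the $Du_j$, the whole system has rank at least $d_s+m$. Its solutions therefore
lie in countably many manifolds of dimension $\dim\Lambda-1$, whose projections
to $\Lambda$ have measure zero.

Next, add $(\chi(y)\,c\,rx,0)$ to $\lambda$, where $\chi$ is a polynomial of degree
at most $m$. This adds $\chi$ to $a$ and leaves $e$ and $b$ unchanged. Since
$b\neq0$, system (\ref{flat}) has rank $m+1$ in $(\lambda,p)$, and its solutions
also project to a null set. Countably many neighborhoods suffice. Thus, for
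almost every $\lambda$, all points of corank at most one are regular.

\step{5} For an integer $l\ge1$, consider the fields which are regular at every
$p$ such that $|p|\le l$ and all singular values of $A(p)$, except possibly the
smallest, are at least $1/l$. They form an open set by compactness, and a dense
one by step 4. The intersection over $l$ is the required residual set.
\end{proof}

\section{Robust recurrence}\label{sec-yes}

By a \emph{chaotic set} we mean a compact invariant set which contains no
equilibria and has positive topological entropy. Such a set contains
non-stationary recurrent orbits.

\begin{theor}[Robust recurrence]\label{th-yes}
There is an integer $m_0$ such that, whenever $m\ge m_0$ and $n\ge\sqrt m$, the
space $\X(n,m)$ contains a non-empty open set of vector fields with the following
property: some point of $E$ has a chaotic set in each of its neighborhoods.
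\end{theor}

The point in question has large corank $k$. After a rescaling, the dynamics near
it reduces to a quadratic vector field on $\R^k$, together with $m$ line
integrals along its orbits. These include \emph{all} the areas $\int Y_i\,dY_j$.
The difficulty is to find a quadratic field which keeps all of them bounded in a
robust way. We first show how a horseshoe can keep line integrals bounded, then
build such a horseshoe into a quadratic field, and finally carry out the
rescaling.

A vector field will be called \emph{robustly chaotic} if there is a compact set
$K$ such that every field close enough to it in $C^1(K)$ has a chaotic set in
$K$.

\subsection{Steering by a horseshoe}

Put $S=[-1,1]^2$, $\mu=1/20$ and $t_j=(2j-9)/10$ for $1\le j\le8$. Take a
compactly supported diffeomorphism of the plane, isotopic to the identity, which
is given by
\[
(s,u)\mapsto\big(t_j+\mu s,\ (u-t_j)/\mu\big)
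\]
near each of the eight disjoint strips $S\cap\{|u-t_j|\le\mu\}$. Suspend it to a
smooth vector field $X_0$ on a solid torus $K_0\subset\R^3$. Let $w_1,\dots,w_8$
be the coordinate vectors of $\R^4$ and their opposites. The flow tubes over the
strips are disjoint between consecutive returns. So we may choose a smooth map
$v_0:K_0\to\R^4$ whose time integral over one return from the $j$-th strip equals
$w_j$. Let $Z$ be the closed unit ball of $\R^4$.

The idea of guiding slow variables by the itinerary of a fast horseshoe comes
from Gelfreich and Turaev \cite{GT} and Br\"annstr\"om, De Simone and Gelfreich
\cite{BDG}. The iteration of curves below is the one familiar from blenders
\cite{BD}. We need a version in which most slow variables can be controlled only
indirectly.

\begin{lema}\label{steer}
There is a $C^1$-neighborhood $\mathcal W$ of $(X_0,v_0)$ with the following
property. Let $X(\xi,z)$ and $v(\xi,z)$ be smooth, with
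$(X(\cdot,z),v(\cdot,z))\in\mathcal W$ for all $z\in Z$. Let $\theta$ be an
analytic $\R^m$-valued $1$-form on $Z$ such that $d\theta_1,\dots,d\theta_m$ are
linearly independent over $\R$. Then there is an $R>0$ such that
\begin{equation}\label{slow}
\dot\xi=X(\xi,z)+e_1,\qquad \dot z=\delta\big(v(\xi,z)+e_2\big),\qquad
\dot h=\delta\big(\theta(z)v(\xi,z)+e_3\big)
\end{equation}
has a chaotic set in $K=K_0\times Z\times\{|h|\le R\}$, provided that $\delta>0$
and the $C^1(K)$-norm of $e=e(\xi,z,h)$ are both smaller than a constant which
depends only on $X$, $v$ and $\theta$.
\end{lema}

\begin{proof}
Write $\zeta=(z,h)$ and $\Omega_0=\{|z|\le1/2,\ |h|\le1\}$.

\step{1} The integrals of $\theta$ over polygonal loops in $\{|z|\le1/2\}$ based
at $0$ form a subgroup of $\R^m$. Going to $z$, around a parallelogram with sides
$ta$ and $tb$, and back gives $t^2d\theta_z(a,b)+O(t^3)$. So the closure of this
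group contains the line through each vector $d\theta_z(a,b)$. These vectors span
$\R^m$ by hypothesis, and the group is therefore dense.

Hence each $(z,h)\in\Omega_0$ admits a polygonal path $\pi$ from $z$ to $0$ in
$\{|z|\le1/2\}$ such that $|h+\int_\pi\theta|<1/4$. The same path, preceded by a
short segment, serves for nearby points. By compactness the lengths can be
bounded by a single constant $L$. Set $R=4+L\max|\theta|$ and
$\Omega=\{|z|\le3/4,\ |h|\le R-1\}$.

\step{2} For small $\mathcal W$, $\delta$ and $e$, the return map of (\ref{slow})
has eight branches $(s,u,\zeta)\mapsto(\bar s,\bar u,\bar\zeta)$ with disjoint
compact domains in $S\times\Omega$. Solving for $u$, we write them as
\[
\bar s=f_j(s,\bar u,\zeta),\qquad u=g_j(s,\bar u,\zeta),\qquad
\bar\zeta=\zeta+\delta\,k_j(s,\bar u,\zeta),
\]
for $(s,\bar u,\zeta)\in S\times\Omega$. For fixed $\zeta$, the maps $f_j$ and
$g_j$ are $C^1$-close to $t_j+\mu s$ and $t_j+\mu\bar u$. We may thus assume that
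they take values in $(-1,1)$ and are $1/8$-Lipschitz in each of $s$ and $\bar u$,
and that the $z$-component of $k_j$ is within $1/4$ of $w_j$. The $C^1$-norms of
$f_j,g_j,k_j$ are bounded by a constant $C$ independent of $\delta$ and $e$.
Assume $C\sqrt\delta\le1/8$.

\step{3} By a \emph{curve} we mean a graph $u\mapsto(s(u),\zeta(u))$ over
$[-1,1]$, where $s$ and $\zeta$ have Lipschitz constants $1$ and $\sqrt\delta$.
Each branch maps a part of any curve in $S\times\Omega$ onto a curve. Indeed, the
equation $u=g_j(s(u),\bar u,\zeta(u))$ is a fixed point problem with contraction
constant $1/4$, and its solution $u(\bar u)$ is $1/6$-Lipschitz. Then $\bar s$ is
$1$-Lipschitz in $\bar u$, and $\bar\zeta$ has Lipschitz constant at most
$\sqrt\delta/6+3C\delta\le\sqrt\delta$.

\step{4} Fix a small $\rho>0$ and let $\sqrt\delta$ be much smaller than $\rho$.
Take a curve in $S\times\Omega_0$, the value $(z_0,h_0)$ of $\zeta$ at one of its
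points, and the corresponding path $\pi$. Cut $\pi$ at points
$z_0,z_1,\dots,z_J=0$ into $J\le1+L/\rho$ pieces of length at most $\rho$.

For $i=1,\dots,J$ in turn, do the following. As long as some point of the current
curve has $|z-z_i|>\rho$, apply a branch $j$ with
$w_j\cdot(z_i-z)\ge|z_i-z|/2$. Since $\zeta$ varies by at most $2\sqrt\delta$ along
a curve, every orbit following this branch approaches $z_i$ by at least
$\delta/5$. Stage $i$ starts within $2\rho$ of $z_i$, so it ends after at most
$10\rho/\delta$ returns.

During one stage, the $z$-projection of an orbit has length $O(\rho)$. Joining
its ends to those of the $i$-th piece of $\pi$ gives a loop of length $O(\rho)$,
over which $\theta$ integrates to $O(\rho^2)$. The intermediate joining segments
cancel in the sum over $i$. Furthermore,
$\dot h-\theta(z)\dot z=O(\delta\|e\|)$, and the total time is $O(1/\delta)$.
Consequently $h$ stays within $O(\rho+\|e\|)$ of $h_0$ plus the integral of
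$\theta$ over the part of $\pi$ covered so far. If $\rho$ and $e$ are small, all
the curves lie in $S\times\Omega$, and the last one satisfies $|z|\le\rho$ and
$|h|\le1/2$.

Now apply either branch 1 or branch 2, at will. The result is again a curve in
$S\times\Omega_0$. This round takes at most $N_1$ returns, where $N_1$ does not
depend on the initial curve.

\step{5} Let $\Gamma$ be the compact set of points whose forward iterates all lie
in the domains of the eight branches. Repeat step 4 indefinitely, making all
choices but the free one by a fixed rule. Every sequence of free choices defines
nested compact parts of the initial curve, and hence a point of $\Gamma$. So
$\Gamma$ realizes at least $2^l$ itineraries of length $lN_1$, for every $l$. The
return map has positive entropy on $\Gamma$, and thus on the intersection of the
forward images of $\Gamma$. The orbits through this intersection form a chaotic
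set.
\end{proof}

\subsection{A quadratic model}

\begin{propo}\label{model}
For every large $m$ there are an integer $k\le\sqrt m$, a polynomial vector field
$P$ of degree two on $\R^k$, and an $\R^m$-valued $1$-form $\omega$ on $\R^k$
such that
\begin{enumerate}
\item the components of $\omega$ are all the forms $Y_i\,dY_j$ with $i<j$,
followed by forms of the type $Y_i^2\,dY_j$;
\item the following system on $\R^k\times\R^m$ is robustly chaotic:
\begin{equation}\label{mod}
\dot Y=P(Y),\qquad \dot h=\omega(Y)P(Y).
\end{equation}
\end{enumerate}
\end{propo}

Polynomial systems can be approximated by quadratic ones with fast auxiliary
variables, as is well known in chemical kinetics (see e.g.\ \cite{Wil}). Applied
directly, this device gives no control over the areas which involve the new
variables. We will instead encode the horseshoe in very small deviations from a
four-dimensional submanifold of $\R^k$ on which all the areas are independent.
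The next lemma provides this submanifold.

\begin{lema}\label{indep}
Let $a_j,b_j,c_j,d_j$ $(1\le j\le N)$ be affine functions on $\R^4$, any four of
which have independent differentials. Let $\Phi$ be the rational map whose $4+4N$
components are the coordinates of $\R^4$ and the $N$ blocks of quotients
\begin{equation}\label{block}
\frac{a_jb_j}{c_j},\qquad\frac{a_jc_j}{b_j},\qquad\frac{b_jd_j}{a_j},\qquad
\frac{a_jb_j}{d_j}.
\end{equation}
Then the forms $d\Phi_i\wedge d\Phi_l$ $(i<l)$, together with the forms
$d(f^2)\wedge dg$ for ordered pairs $(f,g)$ of quotients from different blocks,
are linearly independent over $\R$.
\end{lema}

\begin{proof}
Suppose that a linear combination vanishes. Fix a quotient $f=\nu/\ell$ and let
$H=\{\ell=0\}$. No other component of $\Phi$ has a pole along $H$. Any other
quotient either vanishes on $H$, or restricts to a function on $H$ with a pole
which none of the others has. Hence:
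\begin{quote}
$(*)$ if a linear combination of components other than $f$ is constant on $H$,
then every quotient occurring in it vanishes on $H$.
\end{quote}

The terms containing $d(f^2)$ add up to $d(f^2)\wedge dU$, where $U$ is a
combination of quotients from other blocks. They are the only terms which can
have a pole of order three along $H$. So $d\ell\wedge dU=0$ on $H$, that is, $U$
is constant on $H$. By $(*)$, $U=0$. As $f$ is arbitrary, no form of the second
kind occurs.

The terms containing $f$ now add up to $df\wedge dW$, where $W$ is a combination
of the other components. The pole of order two shows that $W$ is constant on $H$.
Subtracting a constant, we may assume that $W=0$ on $H$. If a quotient $g$ occurs
in $W$, we can apply $(*)$ both to $f$ and to $g$: the denominator of each one
divides the numerator of the other. This means that $f$ and $g$ are adjacent in
one of the lists (\ref{block}). Thus $W$ is a combination of $\ell$ and the
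neighbors of $f$.

The function $fW$ has no pole along $H$, and $df\wedge dW=f^{-1}df\wedge d(fW)$.
The remaining simple pole shows that $fW$ is constant on $H$. Dropping the index
$j$, for the four quotients in (\ref{block}) the function $fW$ is a combination of,
respectively,
\[
\begin{array}{ll}
ab,\ a^2\ \text{ on } \{c=0\};\qquad& ac,\ a^2,\ cd\ \text{ on }\{b=0\};\\[1mm]
bd,\ cd,\ b^2\ \text{ on }\{a=0\};\qquad& ab,\ b^2\ \text{ on }\{d=0\}.
\end{array}
\]
Since $a,b,c,d$ are affine coordinates, each list consists of distinct
non-constant monomials on $H$. So $W=0$. Only wedge products of coordinate
differentials remain, and these are independent.
\end{proof}

We also use Fenichel's theorems \cite{F71,F79} in the following form. Let $W_0$
and $W_1$ be smooth vector fields. Assume that $W_1$ vanishes on a manifold
$\mathcal M$, and that $DW_1$ has $\operatorname{codim}\mathcal M$ eigenvalues with
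negative real part along it. The \emph{reduced field} is the projection of $W_0$
onto $T\mathcal M$ along $\im DW_1$. Near any compact part of $\mathcal M$, and
for large $\lambda$, the field $W_0+\lambda W_1$ has a locally invariant manifold
on which it converges in $C^1$ to the reduced field as $\lambda\to\infty$. For
fixed $\lambda$ this manifold is normally attracting, so that it persists under
$C^1$-small perturbations, with a $C^1$-small change of the induced field. In
particular, if the reduced field is robustly chaotic, then so is
$W_0+\lambda W_1$ for large $\lambda$.

\begin{proof}[Proof of Proposition \ref{model}]
The parameters are chosen in the order in which they appear.

\step{1} By the Weierstrass theorem, the interior of $\mathcal W$ contains a pair
of polynomial maps of $\xi=(\xi_1,\xi_2,\xi_3)$. Since $4st=(s+t)^2-(s-t)^2$, they
can be evaluated by affine operations and squarings. That is, for some $N$ there
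are affine maps $\cA_j$, $\cA^X$, $\cA^v$ such that, if we set recursively
\begin{equation}\label{prog}
\xi_j=\cA_j(\xi_1,\sigma_1,\dots,\xi_{j-1},\sigma_{j-1})\qquad(4\le j\le N)
\end{equation}
and $\sigma_j=\xi_j^2$ for $1\le j\le N$, then the pair equals
$(\cA^X,\cA^v)(\xi_1,\sigma_1,\dots,\xi_N,\sigma_N)$. We can increase $N$ freely
by adding steps $\xi_j=0$.

\step{2} Let $k=4+4N$ be the largest multiple of four with $k^2\le m$. We take $m$
so large that this $N$ is allowed in step 1 and $k\ge44$. Choose affine functions
as in Lemma \ref{indep}, all very close to $1$ on $Z$. Run (\ref{prog}) with
$\sigma_j=\xi_j^2/(a_jb_j)$, and define
\[
X_j(\xi,z)=c_j\cA^X_j\quad(j=1,2,3),\qquad v(\xi,z)=\cA^v.
\]
Then $(X(\cdot,z),v(\cdot,z))\in\mathcal W$ for all $z\in Z$.

Lemma \ref{indep} provides $(k-4)(k-8)$ forms of the second kind. For $k\ge44$
this number exceeds $(k+4)^2-k(k-1)/2$, and hence $m-k(k-1)/2$. So we can choose
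$\omega$ as in item 1 in such a way that the components of $\theta=\Phi^*\omega$
have independent differentials.

\step{3} Write $Y=(z,(g_{j0},g_{j1},g_{j2},g_{j3})_{j\le N})$, in the order of
the components of $\Phi$. For a small $\eta>0$, put $\delta=\eta^{3/2}$ and define
the quadratic polynomials
\[
\xi_j=\frac{c_jg_{j0}-a_jb_j}{\eta},\qquad
\sigma_j=\frac{c_jg_{j0}+d_jg_{j3}-2a_jb_j}{\eta^2}\qquad(1\le j\le N).
\]
Evaluating all the maps $\cA$ on these polynomials, we define $P$ by
\[
\begin{array}{ll}
\dot z=\delta\,\cA^v, & \dot g_{j1}=\lambda\,(a_j^2-g_{j0}g_{j1}),\\[1mm]
\dot g_{j0}=\eta\,\cA_j^X\quad(j\le3), & \dot g_{j2}=\lambda\,(c_jd_j-g_{j1}g_{j2}),\\[1mm]
\dot g_{j0}=\lambda\,(\cA_j-\xi_j)\quad(j\ge4),\qquad & \dot g_{j3}=\lambda\,(b_j^2-g_{j2}g_{j3}).
\end{array}
\]
This field has degree two, and (\ref{mod}) has the form $W_0+\lambda W_1$.

\step{4} Set the coefficients of $\lambda$ equal to zero. The right column gives
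$(c_jg_{j0})(d_jg_{j3})=(a_jb_j)^2$. As $c_jg_{j0}=a_jb_j+\eta\xi_j$, this yields
\begin{equation}\label{square}
\sigma_j=\frac{\xi_j^2}{a_jb_j+\eta\xi_j}.
\end{equation}
The left column gives (\ref{prog}). For small $\eta$, these relations
successively determine all the $g_{ji}$ in terms of
$(\xi,z)\in K_0\times Z$. They define a manifold $\mathcal M$ parametrized by
$Y=\Psi(\xi,z,\eta)$, where $\Psi$ is smooth up to $\eta=0$ and
$\Psi(\xi,z,0)=\Phi(z)$.

On $\mathcal M$, the Jacobian of the coefficients of $\lambda$ with respect to the
corresponding variables $g_{ji}$, ordered lexicographically, is triangular. Its
diagonal entries $-c_j/\eta$, $-g_{j0}$, $-g_{j1}$, $-g_{j2}$ are negative. So
Fenichel's theorems apply to $\mathcal M\times\R^m$. The reduced field obeys the
equations for $z$ and $g_{10},g_{20},g_{30}$. It also satisfies
$\dot h=\omega(Y)\dot Y$, because $W_0$ and the vectors in $\im DW_1$ do.

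\step{5} Let us compute the reduced field; all remainders are meant in $C^1$.
From (\ref{prog}), (\ref{square}) and the definition of $\xi_j$,
\[
\dot\xi=X(\xi,z)+O(\eta)+O(\delta/\eta),\qquad \dot z=\delta\big(v(\xi,z)+O(\eta)\big).
\]
Put $\chi(\xi,z)=\omega(\Phi(z))\,\partial_\eta\Psi(\xi,z,0)$. Since $\Phi$ does
not depend on $\xi$,
\[
\omega(\Psi)\,\partial_\xi\Psi=\eta\,\partial_\xi\chi+O(\eta^2),\qquad
\omega(\Psi)\,\partial_z\Psi=\theta+O(\eta).
\]
Therefore
\[
\frac{d}{dt}(h-\eta\chi)=\delta\big(\theta(z)v(\xi,z)+O(\eta)+O(\eta^2/\delta)\big).
\]
As $\delta=\eta^{3/2}$, in the variables $(\xi,z,h-\eta\chi)$ the reduced field has
the form (\ref{slow}) with $e=O(\eta^{1/2})$. Fix $\eta$ small. Every small enough
$C^1$-perturbation is then still covered by Lemma \ref{steer}, so the reduced field is
robustly chaotic. The same holds for (\ref{mod}) if $\lambda$ is large.
\end{proof}

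\subsection{Rescaling}

Take $k$, $P$ and $\omega$ from Proposition \ref{model}. Write
$P(Y)=P_0+P_1Y+P_2(Y)$ with $P_2$ homogeneous. Split the matrix $\omega(Y)$ into
blocks $\alpha,\beta,\gamma$ of $k(k-1)/2$, $m-k(k+1)/2$ and $k$ rows. Thus
$\alpha$ is linear, while $\beta$ and $\gamma$ are quadratic. Define
$F_0\in\X(k,m)$, with $y=(y_1,y_2,y_3)$, by
\begin{equation}\label{F0}
\dot x=\big(DP_2(y_1)+\gamma(y_1)\big)x,\qquad
\dot y_1=x,\qquad\dot y_2=\alpha(y_1)x,\qquad\dot y_3=\beta(y_1)x.
\end{equation}
Its matrices in (\ref{sys}) are denoted by $A_0$ and $B_0$. Below, vector fields
are compared in the $C^3$-norm on the unit ball.

\begin{lema}\label{scale}
Let $K\subset\R^k\times\R^m$ be compact. Consider triples $(F,y^*,\varepsilon)$,
where $F$ is a $C^3$ field vanishing on $E$, $\varepsilon>0$ and
$A(y^*)=\varepsilon P_1$. For those close to $(F_0,0,0)$ there is an embedding
$\Theta$ of $K$ into an $O(\varepsilon)$-neighborhood of $(0,y^*)$ such that
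$\varepsilon^{-1}\Theta^*F$ converges to (\ref{mod}) in $C^1(K)$ as
$(F,y^*,\varepsilon)\to(F_0,0,0)$.
\end{lema}

\begin{proof}
We adapt the privileged coordinates of sub-Riemannian geometry \cite{Bel}. After
a translation we may assume $y^*=0$. Say that a function $\varphi(y)$ has
\emph{order two} if $\varphi$ and $\partial\varphi/\partial y_1$ vanish at $0$.
For such a function and $\varepsilon\le1$, Taylor's formula gives
\begin{equation}\label{taylor}
\big\|\varepsilon^{-2}\varphi(\varepsilon Y,\varepsilon^2h_2,\varepsilon^3h_3)\big\|_{C^1(K)}
\le C_K\|\varphi\|_{C^2}.
\end{equation}

\step{1} Regard the columns $b_1,\dots,b_k$ of $B$ as vector fields on $E$, and put
\[
J\varphi=\big((b_i\varphi)(0),\ (b_lb_i\varphi)(0)\big)_{i,l}\in\R^{k+k^2}.
\]
Let $\mathcal P$ be spanned by the components of $y_1$, the quadratic monomials in
$y_1$, and the components of $y_2$. For $F_0$, the map $J$ is an isomorphism on
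$\mathcal P$. Indeed, the first group of functions yields all first derivatives,
the second all symmetric matrices of second derivatives, and the third all
strictly triangular ones. This is where we need all the areas.

So $J|_{\mathcal P}$ is an isomorphism for nearby $F$ as well. By adding a small
element of $\mathcal P$ to each coordinate function of $y$, we can give it the
same value of $J$ as it has for $F_0$. This change of coordinates tends to the
identity. In the new coordinates, $b_l(0)=\partial/\partial y_{1,l}$ and $B-B_0$
has order two.

\step{2} Similarly, there is a unique $f\in\mathcal P^k$ such that $A-Df\,B$ has
order two. Since $A(0)=\varepsilon P_1$, it has the form
$f=\varepsilon P_1y_1+f_2(y_1,y_2)$, where $f_2$ is the sum of a quadratic map of
$y_1$ and a linear map of $y_2$. By (\ref{F0}), $f_2\to P_2(y_1)$. Hence $B-B_0$ and
$A-Df\,B-\gamma(y_1)$ have order two and tend to $0$ in $C^2$, while $Q$ and $G$
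tend to $0$ in $C^1$.

\step{3} Write $h=(h_2,h_3,h_4)$ according to the splitting of $\omega$, and define
$\Theta$ by
\[
y=(\varepsilon Y,\varepsilon^2h_2,\varepsilon^3h_3),\qquad
x=\varepsilon^2P_0+f(y)+\varepsilon^3h_4.
\]
Then $x=\varepsilon^2\hat x$, where
$\hat x=P_0+P_1Y+f_2(Y,h_2)+\varepsilon h_4\to P(Y)$. Let superscripts denote the
three blocks of rows of $B$ and $G$. The field $\varepsilon^{-1}\Theta^*F$ reads
\begin{align*}
\dot Y&=B^1\hat x+\varepsilon^2G^1(\hat x,\hat x),\\
\dot h_2&=\varepsilon^{-1}B^2\hat x+\varepsilon G^2(\hat x,\hat x),\\
\dot h_3&=\varepsilon^{-2}B^3\hat x+G^3(\hat x,\hat x),\\
\dot h_4&=\varepsilon^{-2}(A-Df\,B)\hat x+(Q-Df\,G)(\hat x,\hat x).
\end{align*}
By step 2 and (\ref{taylor}), the right-hand sides converge in $C^1(K)$ to $P$,
$\alpha P$, $\beta P$ and $\gamma P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-yes}]
Note that $n\ge k$.

\step{1} Suppose first that $n=k$. By Proposition \ref{model} and Lemma
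\ref{scale}, there are an open $C^3$-neighborhood $\mathcal N$ of $F_0$ and an
$r>0$ with the following property. If $F\in\mathcal N$ vanishes on $E$,
$|y^*|<r$, $0<\varepsilon<r$ and $A(y^*)=\varepsilon P_1$, then $F$ has a chaotic
set within distance $O(\varepsilon)$ of $(0,y^*)$.

We have $A_0(0)=0$ and $m\ge k^2$. By adding a small linear function of $y$ to
$A_0$, we obtain a field $F_1\in\mathcal N$ whose map $A:\R^m\to\R^{k\times k}$
vanishes at $0$ and is a submersion there. For every $F$ close to $F_1$, the map
$A$ vanishes and is a submersion at some $p$ with $|p|<r$. The equation
$A(y^*)=\varepsilon P_1$ then has solutions $y^*\to p$ as $\varepsilon\to0$. So every
neighborhood of $(0,p)$ contains a chaotic set.

\step{2} If $n>k$, extend $F_1$ by the equation $\dot{\tilde x}=-\tilde x$, with
$\tilde x\in\R^{n-k}$. The matrix $DF_1(0)$ is nilpotent. By the center manifold
theorem \cite{Van}, applied with a fixed cut-off, each $F\in\X(n,m)$ near this
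extension has a locally invariant, $C^3$-small graph $\tilde x=\psi(x,y)$ over a
fixed neighborhood of the origin. The graph contains all nearby equilibria, so the
induced field vanishes on $x=0$. It is $C^3$-close to $F_1$, and step 1 applies to
it after its difference from $F_1$ is cut off.
\end{proof}

\section{Memristive circuits}\label{sec-circ}

Consider $m$ memristors with smooth flux-charge relations $\phi_j(q_j)$, currents
$i\in\R^m$ and memristance matrix $M(q)=\operatorname{diag}(\phi_j'(q_j))$. Let them
be connected to $n$ capacitors and inductors, with state $x\in\R^n$, through a
nonlinear resistive multiport which admits a hybrid description. This gives the
semiexplicit differential-algebraic model
\begin{equation}\label{circ}
\dot q=i,\qquad \dot x=f(x,i),\qquad 0=M(q)i+g(x,i),
\end{equation}
where $f$ and $g$ are smooth. We assume $f(0,0)=0$ and $g(0,0)=0$, so that $x=0$,
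$i=0$ is an equilibrium for every $q$. Subscripts denote partial derivatives at
the origin. The equilibrium $q$ has \emph{index one} if $M(q)+g_i$ is invertible.
Near it, eliminating $i$ gives a system (\ref{sys}) with $y=q$ and
\[
B=-(M+g_i)^{-1}g_x,\qquad A=f_x+f_iB.
\]
If $f_x$ is invertible, $R_0=g_i-g_xf_x^{-1}f_i$ is the dc resistance matrix seen
from the memristors.

\begin{theor}[Absence of recurrence in memristive circuits]\label{th-circ}
For all $n$ and $m$ there is a non-zero polynomial $\Delta$ in the first and second
derivatives of $(f,g)$ at the origin, divisible by $\det f_x$, with the following
property. If $\Delta\ne0$ then, whatever the memristor characteristics, every
index-one equilibrium $q$ has a strict Lyapunov function. It is tame if the map
$\phi(q)+R_0q$ has totally disconnected level sets near it.
\end{theor}

\begin{proof}
Here the circuit structure provides approximate first integrals in any corank.

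\step{1} Assume $\det f_x\ne0$ and put $u=\phi(q)+R_0q+g_xf_x^{-1}x$. Then
\begin{equation}\label{drift}
\dot u=-g(x,i)+R_0i+g_xf_x^{-1}f(x,i).
\end{equation}
The linear terms cancel, so the components of $u$ are approximate first
integrals. The matrices $A$ and $H_{u_j}$ are rational functions of the $m$
diagonal entries of $M$ and of the $2$-jet of $(f,g)$. Let $d$ be the dimension of
the space of these jets.

\step{2} Regard (\ref{lmi}) as a system in the jet, the diagonal of $M$, and a
positive semidefinite $\Sigma$ of rank $s$ and trace one. With the notation of
Theorem \ref{th-no}, there are $d+m+d_s-1$ unknowns. Adding $Cx$ to $f$ adds $C$
to $A$. Adding $|x|^2\nu$ to $g$ leaves $A$ unchanged and subtracts $\nu_j$ from
$\tr(H_{u_j}\Sigma)$. So the system has rank at least $d_s+m$, and its solutions
form a semialgebraic set of dimension at most $d-1$. The projection of this set to
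the space of jets lies in an algebraic hypersurface \cite[Section 2.8]{BCR}.
Let $\Delta$ be the product of $\det f_x$ and the equations of these
hypersurfaces for $1\le s\le n$. Proposition \ref{crit} gives both assertions.
\end{proof}

\noindent{\bf Remark.} When all devices other than the memristors are linear,
(\ref{drift}) vanishes identically. The $u_j$ are then the first integrals of the
flux-charge method of Corinto and Forti \cite{CF}. They act as ordinary parameters,
and small periodic orbits can arise by classical bifurcations. Theorem
\ref{th-circ} shows that a generic perturbation of the resistive part removes all
such orbits from a neighborhood of the bifurcation point.

\medskip

Genericity in Theorem \ref{th-circ} refers to coupled resistors, and a prescribed
topology may force $\Delta=0$. We therefore add a graph-theoretic condition. By an
M-branch we mean an arbitrary memristor in series with a resistor $v=r_j(i)$ such
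that $r_j(0)=0$ and $r_j''(0)\ne0$. As in \cite{R18}, an MLC-cutset is a cutset
formed only by M-branches, inductors and/or capacitors, and similarly for other
cutsets and loops.

\begin{propo}
Consider a circuit made of M-branches and of linear resistors, inductors and
capacitors with symmetric positive definite characteristic matrices. If it has no
C-loops, L-loops or MLC-cutsets, then every index-one equilibrium $q$ has a strict
Lyapunov function.
\end{propo}

\begin{proof}
Replace the M-branches by current sources. As there are no C-loops or ML-cutsets,
the capacitor voltages, the inductor currents and $i$ determine all other branch
variables (cf.\ step 1 in the proof of \cite[Theorem 4]{R18}). So (\ref{circ})
holds with $f$ linear, and with $g$ equal to $(r_j(i_j))_j$ plus a linear map.

All eigenvalues of $f_x$ have negative real part. Indeed, take a mode with $i=0$
whose eigenvalue has non-negative real part. The power balance forces the resistor
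currents and voltages to vanish. By Kirchhoff's voltage law, the support of a
non-zero voltage vector contains a cutset, which would be an MLC-cutset. So all
voltages vanish, and with them the capacitor currents. The inductor currents vanish
because there are no L-loops, and the mode is trivial.

By (\ref{drift}), $x^\T H_{u_j}x=-\frac12r_j''(0)(Bx)_j^2$. A positive
semidefinite solution of (\ref{lmi}) therefore satisfies $B\Sigma=0$, and then
$f_x\Sigma+\Sigma f_x^\T=0$. This Lyapunov equation has only the zero solution, so
Proposition \ref{crit} applies.
\end{proof}

\section{Concluding remarks}\label{sec-con}

Generic bifurcations without parameters have no local recurrence at points of
corank at most one, and hence none on manifolds of dimension at most three. On
manifolds of large dimension they can be robustly chaotic, whereas generic
memristive circuits have no local recurrence in any dimension.

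Two questions are not settled here. The least dimension in which robust recurrence
occurs lies between $4$ and $m_0$, and we have not estimated $m_0$, which depends
on the polynomial approximation of the horseshoe. We also do not know whether the
chaotic sets of Theorem \ref{th-yes} are accompanied by periodic orbits.

\end{document}
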